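\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Exact Singularities of the Localization Length Distribution in Exciton Chains with L\'evy Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In Ref.~\cite{Eisfeld10}, Eisfeld \emph{et al.} predicted that outliers in heavy-tailed site disorder make the distribution of exciton localization lengths non-universal. A Comment~\cite{Werpachowska12} countered that, in a long chain, universality fails only as the localization length approaches one site. The Response~\cite{Eisfeld12} then presented simulations for stability index $\alpha=1/2$ in which sharp peaks become visible once the disorder strength $\sigma$ reaches $0.1J$, with $J$ the coupling. A more extensive study found such structure to be most prominent at small $\alpha$~\cite{Mobius14}. This evidence is numerical. It leaves open which peaks are true singularities and whether they require a minimal $\sigma$.

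We answer both questions for the infinite chain, at every energy and without any expansion in $\sigma$. The main points are that (i) the distribution is infinitely differentiable away from the integers, and everywhere for Gaussian disorder, (ii) for $\alpha<2$ it has at the integer $n$ a singular term with exponent $\alpha+(n-3)/2$, whose amplitude we obtain exactly, and (iii) these amplitudes are nonzero at arbitrarily weak disorder. Only two peaks can be infinitely high: the monomer peak, precisely for $\alpha<1$, and the dimer peak, precisely for $\alpha\le1/2$.

Derrida and Flyvbjerg~\cite{Derrida87} discovered that a sum of squared random weights can have a distribution singular at the values $1/n$, in randomly broken objects and spin glasses. For localized eigenstates, few-site resonances have been studied numerically and in two-site models~\cite{Johri12}, and peaks near $1/2$ and $1/3$ have been seen on random graphs~\cite{Slanina12}. We know of no earlier determination of the singularities for an infinite disordered chain. Our proof combines a change of variables of the Kunz--Souillard type~\cite{Kunz80} with the method of non-stationary phase.

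The model is that of Ref.~\cite{Eisfeld10}, in units with $J=1$. The site energies $E_j$ are independent, with density $p$ and characteristic function $e^{-|\sigma t|^\alpha}$, $0<\alpha\le2$. An eigenstate at energy $E$ obeys
\begin{equation}
\psi_{j-1}+\psi_{j+1}=U_j\psi_j,\qquad U_j=E_j-E,
\label{eig}
\end{equation}
and $U_j$ has density $q(u)=p(E+u)$. For a normalized state put $w_j=\psi_j^2$ and $I=\sum_jw_j^2$. The localization length is $N=1/I$. For an open chain of $M$ sites let
\begin{equation}
\av{F}_M=\frac1M\,\EE\sum_\mu\delta(E-E^{(\mu)})F(\psi^{(\mu)}),
\end{equation}
where $\mu$ labels the eigenstates and $\EE$ is the disorder average. Write $\av{F}$ for the limit $M\to\infty$, and $P(N)$ for the distribution of $N$ under $\av{\cdot}$. Its total mass is the density of states.

To state the result, let $\chi_n$ be a smooth function that equals $1$ near the integer $n\ge1$ and vanishes for $|N-n|\ge1/2$. Define
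\[
\hat P_n(k)=\av{\chi_n(N)e^{-ik(N-n)}},\qquad \kappa_n=\alpha+\frac{n-1}2 .
\]
The following hold for every $\sigma>0$ and every real $E$.

(i) $P$ has a density which is $C^\infty$ at all noninteger $N$. For $\alpha=2$ it is $C^\infty$ on the whole real line.

(ii) For $\alpha<2$ and $k\to+\infty$,
\begin{equation}
\hat P_n(k)=[\Lambda_n+o(1)]\,k^{-\kappa_n},
\label{main}
\end{equation}
with $\Lambda_n$ given below. For each integer $r>\kappa_n-1$ and $N\to n\pm0$, the $r$th derivative obeys
\begin{multline}
P^{(r)}(N)=\frac{\Gamma(r+1-\kappa_n)}{\pi}\,|N-n|^{\kappa_n-1-r}\\
\times\Big\{{\rm Re}\big[i^r\Lambda_ne^{\pm i\pi(r+1-\kappa_n)/2}\big]+o(1)\Big\}.
\label{point}
\end{multline}

(iii) For $n\le3$, $\Lambda_n$ never vanishes. For each $n\ge4$ it can vanish only at isolated values of $\sigma$. It is nonzero for all sufficiently large $\sigma$ and, if $|E|>\sqrt2$, for all sufficiently small $\sigma$. Thus, apart from at most countably many $\sigma$, the singular points of $P$ are exactly the positive integers.

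The amplitude is
\begin{align}
\Lambda_n&=C_n\,e^{i\pi(n-1-2\alpha)/4}\,S_n,\label{Lam}\\
C_n&=2^{-\alpha}n^{3/2}\Big(\frac{\sqrt\pi}{2}\Big)^{n-1}\big[m\,\Gamma(1+\alpha/2)\big]^2,\nonumber\\
S_n&=\sum_{s}Z_s\prod_{l=1}^nq(s_{l-1}+s_l),\nonumber\\
Z_s&=\int\frac{(-i)^\nu}{|\det(1-\LL)|^{1/2}}\prod_{l\ {\rm node}}\frac{q(v_l)\,dv_l}{|v_l|}.\nonumber
\end{align}
The sum runs over $s_1,\dots,s_{n-1}\in\{1,-1,0\}$, with $s_0=s_n=0$. A link $l\in\{1,\dots,n-1\}$ is called a node if $s_l=0$, and $Z_s=1$ if there are no nodes. The symmetric $n\times n$ matrix $\LL$ is defined by
\begin{equation}
\delta\cdot\LL\delta=\sum_{l\ {\rm node}}\frac{(\delta_{l+1}-\delta_l)^2}{2v_l^2},
\label{Lap}
\end{equation}
and $\nu$ is the number of its eigenvalues above $1$. The constant $m>0$, given in Eq.~\eqref{tail}, is the same for all $n$.

Simulations collect states in a bounded energy interval. All bounds below are uniform for bounded $E$, so (i) and (ii) hold for such an interval with $\Lambda_n$ replaced by $\int\Lambda_n\,dE$. This integral is again nonzero for $n\le3$ and for large $\sigma$. It is nonzero for small $\sigma$ if the closed interval lies in $|E|>\sqrt2$, which covers the J band at $E\approx-2$.

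Before giving the proof, we spell out what this means for the peaks. For $\alpha<1$ and $N\downarrow1$, Eq.~\eqref{point} gives
\begin{equation}
P(N)\simeq C_1\,p(E)\,(N-1)^{\alpha-1}/\Gamma(\alpha).
\end{equation}
For the dimer, $S_2=a-ib$ with
\begin{align*}
a&=q(1)^2+q(-1)^2+q(0)^2\int_{|v|>1}\frac{q(v)\,dv}{\sqrt{v^2-1}},\\
b&=q(0)^2\int_{|v|<1}\frac{q(v)\,dv}{\sqrt{1-v^2}}.
\end{align*}
For $\alpha<1/2$ and $N\to2$ this yields
\begin{multline}
P(N)\simeq\frac{C_2\,\Gamma(\frac12-\alpha)}{\pi\,|N-2|^{1/2-\alpha}}\\
\times\begin{cases}a,&N<2,\\ a\sin\pi\alpha+b\cos\pi\alpha,&N>2.\end{cases}
\end{multline}
The value $\alpha=1/2$ used in Ref.~\cite{Eisfeld12} is marginal. Integrating Eq.~\eqref{point} with $r=1$ gives
\begin{equation}
P(N)\simeq\frac{C_2\,a}{\pi}\,\ln\frac1{|N-2|}.
\end{equation}

There are no other divergences. If $\kappa_n>1$, then $\hat P_n$ is integrable and $P$ is continuous at $n$. In the remaining case $n=\alpha=1$, Eq.~\eqref{point} gives $P'(1+x)=O(1/x)$. Equation~\eqref{ball} below shows that the mass of $[1,1+x]$ is $O(x)$, so $P$ is bounded. In particular, any peaks at $N=8/3$ and $10/3$, the values for the lowest states of clean segments of three and four sites, are smooth and finite.

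Non-universality follows. Take two disorder strengths with the same $\alpha<2$, and divide $N$ by two different scales $\bar N$ and $\bar N'$. At the point $n/\bar N$ the first curve has a singularity of order $\kappa_n$. The second is either smooth there or has order $\kappa_{n'}$ with $n'\ne n$. The curves therefore differ in every neighborhood of this point. This holds always for $n\le3$, and for every $n$ when the amplitudes are nonzero. For $\alpha\le1/2$ the difference is unbounded near $2/\bar N$. By (i), the Gaussian chain has none of these singularities, although it obeys the same constraint $N\ge1$.

We begin the proof with a representation of the average. Fix a site $j$, and let $\phi$ solve Eq.~\eqref{eig} at all other sites, with $\phi_j=1$. Then $E$ is an eigenvalue when $U_j=\phi_{j-1}+\phi_{j+1}$, and the derivative of this eigenvalue with respect to $E_j$ is $w_j$. Integrating over $E_j$ gives
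\begin{equation}
M\av{w_jF}_M=\EE\big[q(\phi_{j-1}+\phi_{j+1})\,F(\phi/\|\phi\|)\big].
\label{pin}
\end{equation}
Summing over $j$ and using $\sum_jw_j=1$ gives $\av{F}_M$ at every $E$.

To let $M\to\infty$ we use two known estimates.
First, for independent, identically distributed, non-constant site energies with a finite moment of some positive order, the product $T_g$ of $g$ transfer matrices obeys $\EE\|T_gx\|^{-\theta}\le Ce^{-cg}$. Here $\theta\in(0,1)$ is small, and the bound is uniform in unit vectors $x$ and bounded $E$ (Lemma~5.1 of Ref.~\cite{Carmona87}). Second, for a bounded site density, all elements of the Green function of a finite chain have uniformly bounded moments of order $\theta$~\cite{Aizenman93}.

Let $d_g$ be the determinant of $H-E$ on $g$ consecutive sites, so that $d_0=1$ and $d_g=U_gd_{g-1}-d_{g-2}$. Since $q(u)\le C/(1+|u|)$, we have $\EE|xU-y|^{-\theta}\le C(x^2+y^2)^{-\theta/2}$. The first estimate then gives, much as in Ref.~\cite{Hamza10},
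\begin{equation}
\EE|d_g|^{-\theta}\le Ce^{-cg}.
\label{det}
\end{equation}
Lengthening one side of the chain from $g$ to $g+1$ sites changes $\phi$ by $1/d_g$ times the last column of the Green function of those $g+1$ sites. By the Cauchy--Schwarz inequality, the norm of this change has a moment of order $\theta/2$ that is summable in $g$. Hence $\phi$ converges in $\ell^2$ almost surely. For bounded continuous $F$ that is invariant under translations,
\begin{equation}
\av{F}=\EE\big[q(\phi_{-1}+\phi_1)\,F(\phi/\|\phi\|)\big],\qquad\phi_0=1.
\label{inf}
\end{equation}

Outliers enter through the half-line weight $Y=\sum_{j\ge1}\phi_j^2$. With $\rho=\phi_2/\phi_1$ we have
\[
Y=(1+Y')/(U_1-\rho)^2 .
\]
Here $(\rho,Y')$ is independent of $U_1$, $Y'$ is distributed as $Y$, and $\rho^2\le Y'$. For $y<1$, the event $Y\le y$ therefore forces $|U_1|\ge y^{-1/2}-1$. For $\alpha=2$ its probability vanishes faster than any power of $y$. For $\alpha<2$, the tail of the stable law and dominated convergence give, as $y\to0$,
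\begin{equation}
\begin{split}
&\Pr(Y\le y)\simeq m\,y^{\alpha/2},\\
&m=\frac2\pi\,\Gamma(\alpha)\sin\Big(\frac{\pi\alpha}2\Big)\,\sigma^\alpha\,\EE(1+Y)^{-\alpha/2}.
\end{split}
\label{tail}
\end{equation}

Next we show that only states with nearly equal weights on their occupied sites can produce a singularity. In a finite chain, use the signs of the $\psi_j$ (up to a common sign) and the variables $t_j=\ln|\psi_j|$ (up to a common shift) as coordinates. The change from the $U$'s to the ratios of neighboring amplitudes is triangular. The resulting Jacobian in Eq.~\eqref{pin} is $1/|\phi_1\phi_M|=w_j/|\psi_1\psi_M|$. Summing over $j$,
\begin{equation}
\av{F}_M=\frac1M\sum_{\rm signs}\int dt\,\frac{F}{|\psi_1\psi_M|}\prod_jq(U_j),
\label{dens}
\end{equation}
with $U_j$ now defined by Eq.~\eqref{eig}. Consider the bounded vector field $X=\sum_jw_j\,\partial/\partial t_j$. On normalized states $X\psi_j=(w_j-I)\psi_j$, and so
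\begin{equation}
XN=-4N^2D,\qquad D=\sum_jw_j(w_j-I)^2 .
\end{equation}
The moments $D_r=\sum_jw_j(w_j-I)^r$ satisfy $D_1=0$, $|D_r|\le D$ for $r\ge2$, and
\[
XD_r=(2r+2)D_{r+1}+2rID_r-4rDD_{r-1}.
\]
It follows that $X^rD=O(D)$ for every $r$.

The density in Eq.~\eqref{dens} varies violently where some $\psi_j$ is small. The field $X$ avoids this problem because each site has only two neighbors. Since $x^3+y^3=(x+y)(x^2-xy+y^2)$,
\begin{equation}
XU_j=\beta_jU_j,\quad\beta_j=w_{j-1}+w_{j+1}-\psi_{j-1}\psi_{j+1}-w_j .
\end{equation}
The Euclidean divergence of $X$ is $2(1-I)$. Integration by parts in each sign sector therefore gives $\av{XF}_M=-\av{hF}_M$, with
\begin{equation}
h=2-w_1-w_M+\sum_j\beta_j\,\gamma(U_j),\quad\gamma(u)=\frac{uq'(u)}{q(u)} .
\end{equation}
No boundary terms arise, because $X$ is bounded and the integrands are integrable.

Each $X^r\beta_j$ is $O(w_{j-1}+w_j+w_{j+1})$. For $\alpha<2$, the density $p$ is smooth and positive, $p(x)\sim c|x|^{-1-\alpha}$, and $p^{(r)}(x)=O(|x|^{-1-\alpha-r})$~\cite{Zolotarev86}. Hence every $(u\partial_u)^r\gamma$ is bounded, and every $X^rh$ is bounded uniformly in $M$. For $\alpha=2$, $X^rh$ is at most a constant times $1+\sum_j(w_{j-1}+w_j+w_{j+1})U_j^2$. By Jensen's inequality and Eq.~\eqref{pin}, all moments of this quantity are bounded uniformly in $M$.

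Now let $f(N,D)$ be smooth and vanish outside a fixed bounded range of $N$. Suppose that $|X^rf|\le c_r(kD)^\omega$ for all $r\ge0$ and some fixed $\omega\ge0$. For $\alpha<2$ and every $K$ we claim
\begin{equation}
|\av{fe^{-ikN}}|\le C\,\av{(1+kD)^{-K}\,{\bf 1}_{{\rm supp}f}},
\label{ibp}
\end{equation}
where $C$ is a fixed multiple of the largest of finitely many $c_r$. To see this, split $f$ with a smooth cutoff in $kD$ and bound the part with $kD\le2$ directly. To the part $\tilde f$ with $kD\ge1$ apply repeatedly
\[
\av{\tilde fe^{-ikN}}_M=-\Big\langle e^{-ikN}(X+h)\frac{\tilde f}{4ikN^2D}\Big\rangle_M .
\]
Each step gains a factor $1/(kD)$. The constants do not depend on $M$, so the bound passes to the limit. For $\alpha=2$, the Cauchy--Schwarz inequality gives Eq.~\eqref{ibp} with the square root of the average on the right.

Suppose that $N$ is bounded and $D$ is small. Sites with $w_j\le I/2$ carry a total weight of at most $4D/I^2$. The other sites, which we call heavy, satisfy $|w_j-I|\le\sqrt{2D/I}$. Their number thus equals $N+O(\sqrt D)$. It follows that $D$ is bounded below when $N$ stays in a compact set without integers. By Eq.~\eqref{ibp}, the localized Fourier transform of $P$ then decays faster than any power. This proves smoothness away from the integers.

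We turn to the neighborhood of an integer. Let $\Omega_n$ be the set $|N-n|\le1/2$, $D\le\epsilon_0$, with $\epsilon_0$ small. On it there are exactly $n$ heavy sites $j_1<\dots<j_n$. Let $B$ be the total weight of the remaining, light sites. Put $\delta_l=w_{j_l}-(1-B)/n$ and $A=\sum_l\delta_l^2$. Then $I=(1-B)^2/n+A+O(B^2)$, and
\begin{equation}
\begin{split}
n-N&=n^2A-2nB+O\big((A+B)^2\big),\\
D&=A/n+B/n^2+O\big((A+B)^{3/2}\big).
\end{split}
\label{exp}
\end{equation}
In particular $A+B$ is comparable to $D$, and $N-n=O(D)$.

For $F$ supported in $\Omega_n$, we apply Eq.~\eqref{pin} to $F{\bf 1}(j=j_1)/w_j$ and sum over $j$. Heavy and light weights are well separated on $\Omega_n$, so the limit $M\to\infty$ can be taken as before. This gives Eq.~\eqref{inf} with the extra factor ${\bf 1}(j_1=0)/w_0$.

Fix the heavy positions. Let $d^{(l)}$ be the determinant of $H-E$ on the gap between $j_l$ and $j_{l+1}$, equal to $1$ for an empty gap. Put $\lambda_l=\psi_{j_{l+1}}/\psi_{j_l}$. Equation~\eqref{eig} at $j_{l+1}$ says that $U_{j_{l+1}}-1/(d^{(l)}\lambda_l)$ depends only on the energies in this gap and to the right of $j_{l+1}$. Changing variables from right to left, the heavy sites therefore contribute the measure
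\begin{equation}
\frac1{w_0}\prod_{l=1}^nq(U_{j_l})\prod_{l=1}^{n-1}\frac{d\lambda_l}{|d^{(l)}|\,\lambda_l^2}.
\label{heavy}
\end{equation}
The light sites keep their independent energies. The weights to the left of $j_1$ and to the right of $j_n$ are $w_{j_1}Y_-$ and $w_{j_n}Y_+$, where $Y_\pm$ are independent copies of $Y$. In a nonempty gap,
\begin{equation}
\psi_{j_l+1}/\psi_{j_l}=(\tilde d^{(l)}+\lambda_l)/d^{(l)},
\label{gap}
\end{equation}
where $\tilde d^{(l)}$ is the determinant of the gap without its first site.

If $D\le\epsilon$, then $Y_\pm\le C\epsilon$ and $|\lambda_l|=1+O(\sqrt\epsilon)$, and the ratio in Eq.~\eqref{gap} is $O(\sqrt\epsilon)$. Each $\lambda_l$ integral in Eq.~\eqref{heavy} is therefore at most $C\sqrt\epsilon\,\min(1,1/|d^{(l)}|)$. By Eq.~\eqref{det}, the average of this bound is summable over the gap length. Hence
\begin{equation}
\av{{\bf 1}(\Omega_n,\ D\le\epsilon)}\le C\epsilon^{(n-1)/2}\,[\Pr(Y\le C\epsilon)]^2 .
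\label{ball}
\end{equation}
For $\alpha=2$ this is smaller than any power of $\epsilon$. Then $\hat P_n$ decays faster than any power, and $P$ is smooth at $n$.

For $\alpha<2$, the right side of Eq.~\eqref{ball} is $O(\epsilon^{\kappa_n})$. We apply Eq.~\eqref{ibp} with $K>\kappa_n$, first to $f=\chi_n[k(N-n)]^r$ and then to $f=\chi_n(1-e^{-\eta kD})$, with $0<\eta\le1$. The result is
\begin{gather}
k^r\partial_k^r\hat P_n(k)=O(k^{-\kappa_n}),\label{symb}\\
\big|\hat P_n(k)-\av{\chi_ne^{-ik(N-n)-\eta kD}}\big|\le C\eta\,k^{-\kappa_n}.\label{reg}
\end{gather}
The case $r=0$ excludes an atom at $N=n$ and completes (i).

To obtain the amplitude, we evaluate the damped average in Eq.~\eqref{reg} for $k\to\infty$ at fixed $\eta$. By Eq.~\eqref{ball}, the region $kD>R$ contributes at most $k^{-\kappa_n}$ times a quantity that vanishes as $R\to\infty$. In the region $kD\le R$, the bound leading to Eq.~\eqref{ball} allows dominated convergence in the gap lengths and gap energies.

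By Eq.~\eqref{gap}, a nonempty gap survives the limit only if $\tilde d^{(l)}=\pm1$. For two or more sites this has probability zero. For one site $\tilde d^{(l)}=1$, which forces $\lambda_l\to-1$. Three kinds of link remain. Adjacent heavy sites have $\lambda_l\to s_l=\pm1$. A node, $s_l=0$, has one light site in between, with $d^{(l)}=U=v_l$. In every case $U_{j_l}\to s_{l-1}+s_l$ and $1/w_0\to n$.

Put $\xi_l=\delta_{l+1}-\delta_l$. To leading order $|\lambda_l|=1+n\xi_l/2$, so a node carries the weight $n\xi_l^2/(4v_l^2)$. Thus
\[
B\simeq\frac{Y_++Y_-}{n}+\frac n2\,\delta\cdot\LL\delta .
\]
By Eq.~\eqref{exp}, the exponent becomes $-k(z_AA+z_BB)$, with $z_A=\eta/n-in^2$ and $z_B=\eta/n^2+2in$. We rescale $\delta$ by $k^{-1/2}$ and $Y_\pm$ by $k^{-1}$. By Eq.~\eqref{tail}, each of $Y_\pm$ then yields the factor
\[
m\,\Gamma(1+\alpha/2)\,(n/z_B)^{\alpha/2}.
\]
The $\lambda_l$ integrals become Gaussian integrals on the hyperplane $\sum_l\delta_l=0$, on which the map $\delta\mapsto\xi$ has Jacobian $\sqrt n$. They give
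\[
\Big(\frac{n\sqrt\pi}2\Big)^{n-1}\sqrt n\,\prod_{e}\Big(z_A+\frac{nz_B}2\,e\Big)^{-1/2}.
\]
Here $e$ runs over the $n-1$ eigenvalues of $\LL$ on the hyperplane, and principal roots are taken.

As $\eta\to0$, each bracket in the product tends to $-in^2(1-e)$ and has modulus at least $n^2|1-e|$. Also $(n/z_B)^\alpha\to(2i)^{-\alpha}$. We show below that $Z_s$ converges absolutely, so this limit may be taken under the $v_l$ integrals. Collecting the factors gives Eq.~\eqref{Lam}, and Eq.~\eqref{reg} then proves Eq.~\eqref{main}.

For Eq.~\eqref{point}, Fourier inversion near $n$ gives the oscillatory integral
\[
P^{(r)}(N)=\frac1\pi\,{\rm Re}\int_0^\infty(ik)^r\hat P_n(k)\,e^{ik(N-n)}dk .
\]
Substitute $k=u/|N-n|$, take out the factor $|N-n|^{\kappa_n-1-r}$, and cut off smoothly at $u\sim R$. Below the cutoff, Eq.~\eqref{main} and dominated convergence apply. Above it, Eq.~\eqref{symb} and repeated integration by parts give $O(1/R)$. What remains is the Fourier integral of $u^{r-\kappa_n}$, which is Eq.~\eqref{point}.

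Finally, we bound $Z_s$ and show that the terms of $S_n$ do not cancel. Let some of the $v_l$ run over shells $R_l\le|v_l|\le2R_l$, and hold the others fixed with $|v_l|\ge v_0>\sqrt2$. Then
\begin{equation}
\int|\det(1-\LL)|^{-1/2}\prod\frac{dv_l}{|v_l|}\le C\prod\min(1,R_l),
\label{shell}
\end{equation}
where the products are over the running variables.

Indeed, the determinant is affine in each $1/(2v_l^2)$. The coefficient of any monomial in these running quantities is $\pm\det(\mathcal M-\LL_0)$, obtained by contracting the links in that monomial. Here $\mathcal M\ge1$ is the diagonal matrix of the resulting block sizes, and $\LL_0$ is the form~\eqref{Lap} of the fixed links. Since $\|\LL_0\|\le2/v_0^2<1$, all these coefficients are bounded away from zero. Now apply
\[
\int_{1/4}^1|c_1x+c_0|^{-1/2}dx\le C\max(|c_1|,|c_0|)^{-1/2}
\]
to each $x=R_l^2/v_l^2$ in turn. Keeping $c_1$ if $R_l<1$, and $c_0$ otherwise, proves Eq.~\eqref{shell}.

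Summing over dyadic shells, each node contributes to $|Z_s|$ at most a constant times
\[
W=\sum_{R\in2^{\mathbb Z}}\min(1,R)\sup_{R\le|v|\le2R}|q(v)| .
\]
This is finite, so $Z_s$ converges absolutely and (ii) is complete.

For $n\le3$ the terms of Eq.~\eqref{Lam} cannot cancel. We have $S_1=q(0)>0$ and ${\rm Re}\,S_2=a>0$. Also ${\rm Im}\,S_3<0$, because $\nu\le2$ and only $\nu=1$ contributes to the imaginary part.

For general $n$, note that $q$ is holomorphic in $\sigma^\alpha$ in the right half-plane. One integration by parts in its Fourier representation gives $|q(v)|\le C/(1+|v|)$ there, locally uniformly. Hence $S_n$ is holomorphic too. For large real $\sigma$ we have $q(v)\le C/(\sigma+|E+v|)$, so $W=O(\sigma^{-1}\ln\sigma)$. The patterns without nodes then dominate, and $S_n\simeq2^{n-1}p(0)^n>0$. Therefore the zeros of $S_n$ are isolated.

For $|E|>\sqrt2$ and $\sigma\to0$, $q$ concentrates at $v=-E$. Choose a neighborhood of this point in which $|v|\ge v_0>\sqrt2$. When all $v_l$ lie in it, $\|\LL\|<1$ and $\nu=0$, so this part of $Z_s$ has a positive limit. Outside the neighborhood $q(v)\le C\sigma^\alpha|E+v|^{-1-\alpha}$, and Eq.~\eqref{shell} shows that the rest of $Z_s$ is $O(\sigma^\alpha)$. Thus ${\rm Re}\,S_n>0$ for small $\sigma$. This proves (iii). Since $C_n>0$, the same sign conditions exclude cancellation in $\int\Lambda_n\,dE$.

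In conclusion, the structure that outliers leave in the localization length distribution requires no minimal disorder strength. It is present for every $\alpha<2$, includes singularities at arbitrarily large integers, and contains true divergences only at $N=1$ and $N=2$, with thresholds $\alpha=1$ and $\alpha=1/2$. These statements concern the exact density at fixed $\sigma$. They do not exclude an approximate collapse of binned histograms, as seen in Refs.~\cite{Werpachowska12,Eisfeld12}, or convergence in distribution as $\sigma\to0$. We have not addressed the absorption linewidth or couplings beyond nearest neighbors.

\end{document}
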